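\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Unif}{Unif}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Toposes of Continuous and Uniformly Continuous Monoid Actions}
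\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit Rogers' theorem that the toposes of continuous actions of topological monoids are those having a point which factors as an essential surjection followed by a hyperconnected morphism. We show that this condition is not sufficient, by a counterexample built from the free monoid on two generators. We prove that it characterizes toposes of \emph{uniformly} continuous actions instead, and we determine what must be added in the topological case. The same short argument, which involves no sites, proves the other assertions of the theorem in full: the condition is necessary, and any monoid with a topology is canonically Morita equivalent to a topological monoid whose topology is prodiscrete.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{TTMA}, Rogers studies the topos $\Cont(M,\tau)$ of continuous right actions, on discrete sets, of a monoid $M$ carrying a topology $\tau$. Let us call a point of a topos \textbf{admissible} if it factors as an essential surjection followed by a hyperconnected geometric morphism; such a point is automatically surjective. The main result of that paper, \cite[Theorem 3.20]{TTMA}, which is also \cite[Theorem 5.3.21]{Thesis}, consists of three assertions.
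\begin{enumerate}[label=(\Alph*)]
\item Every topos $\Cont(M,\tau)$ has an admissible point.
\item Every topos with an admissible point is equivalent to some $\Cont(M,\tau)$.
\item To every topological monoid one can canonically associate a monoid with a prodiscrete topology and an equivalent topos of continuous actions.
\end{enumerate}

Our aim is a simpler proof of this theorem. That aim cannot be met for the statement as published, because \textit{assertion (B) is false}. Consider the sets $X$ with two unary operations $a,b$ such that each $x \in X$ satisfies
\[ xa^kb = xa^k \quad \text{for all but finitely many } k \in \Nbb. \]
They form a topos with an admissible point, and we prove in Theorem \ref{thm:counter} that it is not equivalent to $\Cont(M,\tau)$ for any $M$ and $\tau$. We know of no earlier record of this failure.

We therefore prove (A) and (C) as they stand, together with two corrected forms of (B), each of which is an equivalence (Theorem \ref{thm:main}). The first keeps the hypothesis of (B) and replaces continuity by uniform continuity. The second keeps the conclusion and adds a condition on the point.

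The proof rests on one observation: a natural endomorphism of the forgetful functor must preserve each orbit $xM$. This makes $M$ dense in the monoid $L$ of all such endomorphisms, so that restriction of actions from $L$ to $M$ is inverse to the evident comparison functor. The route in \cite{TTMA} passes through supercompactly generated toposes, a site of right congruences with its factorization system, and a formula in coordinates for the multiplication of $L$. None of these is needed here.

Several ingredients are due to others. The monoid $L$, its expression as a limit and the density of $M$ appear in \cite[\S 3.2]{TTMA}, following the work of Caramello and Lafforgue on groups \cite{TGT,ATGT}. Obtaining density from the orbit of a tuple is the familiar device from the proof of Jacobson's density theorem \cite[\S 4.3]{Jac}. The closest recent work is that of Li \cite[\S 7]{Li}, who studies uniformly continuous modules over transformation monoids, points out that they differ from continuous ones, and compares them along dense submonoids. Building on this, Di, Li and Liang \cite[Theorem 2.4]{DLL} present $\Cont(M,\tau)$ as the category of uniformly continuous actions of a transformation monoid which is a quotient of $M$. Our Corollary \ref{crly:Morita} is the counterpart for $L$ of their result, and uses restriction along a continuous homomorphism as they do.

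\subsection*{Overview}

In Section \ref{sec:closed} we identify toposes having an admissible point with certain classes of $M$-sets. In Section \ref{sec:end} we recover such a class from the endomorphisms of its forgetful functor and deduce the corrected theorem. Section \ref{sec:counter} contains the counterexample, whose proof can be read directly after Section \ref{sec:closed}. In Section \ref{sec:conclusion} we record two situations in which (B) holds unchanged.

Unless qualified, `topos' means Grothendieck topos. A geometric morphism $f$ is a surjection if $f^*$ is faithful (equivalently, conservative), and essential if $f^*$ has a left adjoint. It is hyperconnected if $f^*$ is full and faithful and its essential image is closed under subobjects and quotients. We use no result of \cite{TTMA}. From category theory we need three textbook facts, all in Lemma \ref{lem:points}.
\begin{itemize}
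\item A conservative functor with a left adjoint is monadic if its domain has coequalizers and it preserves them (Beck's theorem, \cite[\S IV.4]{MLM}).
\item The coalgebras for a left exact comonad on an elementary topos form an elementary topos \cite[Theorem A4.2.1]{Ele}.
\item A locally small, cocomplete elementary topos with a separating set is a Grothendieck topos (Giraud's theorem, \cite[Theorem C2.2.8]{Ele}).
\end{itemize}

\section{Closed classes of monoid actions}
\label{sec:closed}

\subsection{Continuity and uniform continuity}

Let $M$ be a monoid and $\PSh(M)$ the category of right $M$-sets. An element $x$ of an $M$-set determines a right congruence
\[ \rfrak_x := \{(m,n) \in M \times M \mid xm = xn\}, \]
and the orbit $xM$ is isomorphic to $M/\rfrak_x$. For pairs of elements and for $M$-set homomorphisms $f$ we have
\begin{equation}
\label{eq:r}
\rfrak_{(x,y)} = \rfrak_x \cap \rfrak_y
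\qquad \text{and} \qquad
\rfrak_x \subseteq \rfrak_{f(x)},
\end{equation}
with equality on the right when $f$ is injective.

Given a topology $\tau$ on $M$, call an equivalence relation on $M$ \textbf{open} if its classes are open. An action $X \times M \to X$ on a discrete set is continuous exactly when each orbit map $m \mapsto xm$ is continuous, that is, when each $\rfrak_x$ is open. These actions form the full subcategory $\Cont(M,\tau)$ of $\PSh(M)$.

Given instead a uniformity $\Ucal$ on $M$, call an action \textbf{uniformly continuous} if each $\rfrak_x$ is an entourage. These actions form the full subcategory $\Unif(M,\Ucal)$, and they are continuous for the topology induced by $\Ucal$. Neither $\tau$ nor $\Ucal$ is required to be compatible with the multiplication.

\begin{dfn}
A \textbf{closed class} of $M$-sets is a full subcategory of $\PSh(M)$ which is closed under isomorphic copies, finite products, small coproducts, subobjects and quotients.
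\end{dfn}

The name is borrowed from the closed subcategories of Gabriel \cite{Gab}. In a closed class, finite limits and small colimits are computed on underlying sets. In particular, the initial object is the empty set and the epimorphisms are the surjections.

\begin{lemma}
\label{lem:filter}
Let $\Phi$ be a filter in the lattice of equivalence relations on $M$. The $M$-sets $X$ such that $\rfrak_x \in \Phi$ for all $x \in X$ form a closed class. In particular, $\Cont(M,\tau)$ and $\Unif(M,\Ucal)$ are closed classes.
\end{lemma}
\begin{proof}
The terminal object qualifies because $M \times M \in \Phi$, and the other closure properties follow from \eqref{eq:r}. The open equivalence relations form a filter, as do the equivalence relations which are entourages.
\end{proof}

\subsection{Admissible points}

The next lemma combines two known descriptions, of essential surjective points \cite{TDMA} and of hyperconnected morphisms (see \cite[\S A4.6]{Ele} or \cite[Appendix A]{Hora}). We include the proof for completeness.

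\begin{lemma}
\label{lem:points}
Every closed class is a topos, and its forgetful functor is the inverse image of an admissible point, called the \textbf{canonical point}. Conversely, a topos with an admissible point $p$ is equivalent to a closed class of $M$-sets for some monoid $M$, in such a way that $p^*$ becomes the forgetful functor.
\end{lemma}
\begin{proof}
Let $\Ecal \subseteq \PSh(M)$ be a closed class. For an $M$-set $X$, let $RX$ be the union of its sub-$M$-sets lying in $\Ecal$. This is a quotient of their coproduct, so it lies in $\Ecal$, and it contains the image of every morphism to $X$ from an object of $\Ecal$. Hence $R$ is right adjoint to the inclusion, and $\Ecal$ is the category of coalgebras for a left exact idempotent comonad. It is cocomplete, and the objects $M/r$ belonging to it form a separating set, so it is a Grothendieck topos. The resulting morphism $\PSh(M) \to \Ecal$ is hyperconnected by definition. The forgetful functor $\PSh(M) \to \Set$ is faithful and has both adjoints, so it is the inverse image of an essential surjection.

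Conversely, let $p \cong hq$ with $q: \Set \to \Fcal$ an essential surjection and $h$ hyperconnected. The functor $q^*$ is conservative, preserves colimits and has a left adjoint $q_!$, so it is monadic. The monad $q^*q_!$ preserves coproducts, so it has the form $(-) \times M$ with $M = q^*q_!(1)$. The monad structure makes $M$ a monoid whose right actions are the algebras. We may thus identify $\Fcal$ with $\PSh(M)$ and $q^*$ with the forgetful functor. Since $h$ is hyperconnected and $h^*$ preserves finite products and small coproducts, $h^*$ is an equivalence onto a closed class.
\end{proof}

\section{Endomorphisms of the forgetful functor}
\label{sec:end}

In this section we fix a closed class $\Ecal \subseteq \PSh(M)$, with forgetful functor $U: \Ecal \to \Set$, and reconstruct it from the endomorphisms of $U$.

\subsection{The pointwise uniformity}

Let $L$ be the monoid of natural transformations $U \Rightarrow U$, written to the right of their arguments and composed from left to right. (Lemma \ref{lem:limit} will confirm that $L$ is small.) It acts on every object of $\Ecal$, and naturality says that morphisms of $\Ecal$ are $L$-equivariant. This gives a functor $K: \Ecal \to \PSh(L)$. Each element of $M$ acts naturally, which gives a homomorphism $u: M \to L$. Writing $u^*$ for restriction of actions along $u$, we have $u^*KX = X$.

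For an element $y$ of an $L$-set, put
\[ \sfrak_y := \{(\alpha,\beta) \in L \times L \mid y\alpha = y\beta\}. \]
Let $x,x'$ range over the elements of objects of $\Ecal$. Naturality with respect to product projections gives $\sfrak_{(x,x')} = \sfrak_x \cap \sfrak_{x'}$. The equivalence relations $\sfrak_x$ are therefore a base for a uniformity $\Vcal$ on $L$, and their classes are a base for the induced topology $\rho$. The data $(L,\Vcal,\rho)$ depend only on the functor $U$, and not on $M$. By Lemma \ref{lem:points} they are thus attached to any admissible point.

\begin{lemma}
\label{lem:dense}
The image of $u$ is dense in $(L,\rho)$.
\end{lemma}
\begin{proof}
Let $\alpha \in L$ and $x \in X \in \Ecal$. The inclusion $xM \hookrightarrow X$ is a morphism of $\Ecal$, so naturality gives $x\alpha = xm$ for some $m \in M$. Thus the $\sfrak_x$-class of $\alpha$ contains $u(m)$.
\end{proof}

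\begin{lemma}
\label{lem:limit}
The multiplication of $L$ is continuous for $\rho$, and $(L,\Vcal)$ is a limit of discrete uniform spaces. In particular, $\rho$ is a prodiscrete topology.
\end{lemma}
\begin{proof}
If $(\alpha,\alpha') \in \sfrak_x$ and $(\beta,\beta') \in \sfrak_{x\alpha}$, then $x\alpha'\beta' = x\alpha\beta' = x\alpha\beta$. This proves continuity at $(\alpha,\beta)$.

Let $\Rcal$ be the set of congruences $\rfrak_x$ for $x \in X \in \Ecal$, ordered by inclusion. For $r \in \Rcal$ the object $M/r$ lies in $\Ecal$; let $e_r \in M/r$ be the class of $1$. By naturality with respect to the quotient maps we have a function
\[ L \to \varprojlim_{r \in \Rcal} M/r, \qquad \alpha \mapsto (e_r\alpha)_{r \in \Rcal}. \]
The embedding $M/\rfrak_x \hookrightarrow X$ sending $e_{\rfrak_x}$ to $x$ sends $e_{\rfrak_x}\alpha$ to $x\alpha$. Hence $\sfrak_x$ is the kernel of the component indexed by $\rfrak_x$. It follows that the function is injective and that $\Vcal$ is the uniformity it induces.

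For surjectivity, take a compatible family of classes $(c_r)$ and define $x\alpha := xm$ for any $m \in c_{\rfrak_x}$. This is natural, since $c_{\rfrak_x} \subseteq c_{\rfrak_{f(x)}}$ by \eqref{eq:r}. It satisfies $e_r\alpha = c_r$, since $\rfrak_{e_r} = r$.
\end{proof}

\subsection{Recovering the topos}

\begin{prop}
\label{prop:recover}
For a continuous $(L,\rho)$-set $Y$, the following are equivalent:
\begin{enumerate}
\item $Y$ is uniformly continuous for $\Vcal$;
\item $u^*Y$ lies in $\Ecal$;
\item $Y = KX$ for some $X$ in $\Ecal$.
\end{enumerate}
Consequently $K: \Ecal \to \Unif(L,\Vcal)$ is an isomorphism of categories, with inverse $u^*$.
\end{prop}
\begin{proof}
($1 \Rightarrow 2$) Given $y \in Y$, there is $x \in X \in \Ecal$ with $\sfrak_x \subseteq \sfrak_y$, and hence $\rfrak_x \subseteq \rfrak_y$. So $yM$ is a quotient of $xM$ and lies in $\Ecal$. Now $u^*Y$ is a quotient of $\coprod_{y \in Y} yM$.

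($2 \Rightarrow 3$) The objects $Y$ and $Ku^*Y$ are continuous actions of $L$ on the same set. For each element, the two orbit maps are continuous maps to a discrete space which agree on $u(M)$. By Lemma \ref{lem:dense} they are equal.

($3 \Rightarrow 1$) This is the definition of $\Vcal$.

Thus $K$ and $u^*$ are mutually inverse on objects, and neither changes the underlying function of a morphism.
\end{proof}

\begin{crly}
\label{crly:Morita}
If $\Ecal = \Cont(M,\tau)$, then $u$ is continuous and
\[ \Cont(M,\tau) \cong \Unif(L,\Vcal) = \Cont(L,\rho). \]
\end{crly}
\begin{proof}
The preimage under $u$ of a class of $\sfrak_x$ is a class of $\rfrak_x$, which is open. So $u$ is continuous, and every continuous $L$-set satisfies condition 2 of Proposition \ref{prop:recover}.
\end{proof}

For a general closed class, the equality in Corollary \ref{crly:Morita} is an additional condition on the point. We name it by analogy with fine uniform spaces.

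\begin{dfn}
An admissible point is \textbf{fine} if every $\rho$-open right congruence on its monoid $L$ is an entourage of $\Vcal$.
\end{dfn}

\begin{lemma}
\label{lem:fine}
An admissible point is fine if and only if $\Cont(L,\rho) = \Unif(L,\Vcal)$.
\end{lemma}
\begin{proof}
It suffices to see that the open right congruences are exactly the $\sfrak_y$ for $y$ in a continuous $L$-set. Each such $\sfrak_y$ is an open right congruence. Conversely, if $s$ is one, the orbit maps $\beta \mapsto [\alpha\beta]$ of $L/s$ are continuous by Lemma \ref{lem:limit}, and $s = \sfrak_{[1]}$.
\end{proof}

Assembling these results, we arrive at the corrected theorem.

\begin{thm}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item A topos has an admissible point if and only if it is equivalent to $\Unif(M,\Ucal)$ for some monoid $M$ and uniformity $\Ucal$. One may take the monoid $(L,\Vcal)$ of any admissible point.
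\item A topos has a fine admissible point if and only if it is equivalent to $\Cont(M,\tau)$ for some monoid $M$ and topology $\tau$. One may take the monoid $(L,\rho)$ of any fine admissible point.
\item For any monoid $M$ with a topology $\tau$, the monoid $(L,\rho)$ of the canonical point of $\Cont(M,\tau)$ is a topological monoid with a prodiscrete topology. Restriction along the canonical continuous homomorphism $u: M \to L$ is an isomorphism $\Cont(L,\rho) \cong \Cont(M,\tau)$.
\end{enumerate}
In particular, assertions (A) and (C) hold.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:filter} and \ref{lem:points}, the canonical points of $\Unif(M,\Ucal)$ and $\Cont(M,\tau)$ are admissible. The latter is fine by Corollary \ref{crly:Morita} and Lemma \ref{lem:fine}. Conversely, a topos with an admissible point is equivalent to a closed class by Lemma \ref{lem:points}, and so to $\Unif(L,\Vcal)$ by Proposition \ref{prop:recover}. If the point is fine, this category is $\Cont(L,\rho)$. Part 3 is Lemma \ref{lem:limit} together with Corollary \ref{crly:Morita}.
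\end{proof}

\section{A topos with no topological presentation}
\label{sec:counter}

To refute (B) it is not enough to find an admissible point which is not fine, since some other point might yield a topological presentation. We therefore look for a property of the toposes $\Cont(M,\tau)$ which makes no reference to a point.

\subsection{Narrow towers}

\begin{dfn}
A \textbf{narrow tower} in a topos is a sequence of epimorphisms
\[ X_0 \twoheadleftarrow X_1 \twoheadleftarrow X_2 \twoheadleftarrow \cdots \]
such that $X_0$ is not initial and, for each $n$, the object $X_n \times_{X_0} X_n \times_{X_0} X_n$ is covered by the three equalizers of pairs of distinct projections to $X_n$.
\end{dfn}

Equivalences of categories preserve narrow towers. In a closed class the conditions can be read on underlying sets. There they say that the $X_n$ are non-empty, the maps are surjective, and every fibre of every $X_n \to X_0$ has at most two elements.

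\begin{lemma}
\label{lem:cone}
Let $N$ be any monoid and $\sigma$ any topology on it. Every narrow tower in $\Cont(N,\sigma)$ admits a cone whose vertex is not initial.
\end{lemma}
\begin{proof}
Let $Z$ be the set of compatible sequences $z = (z_n)$ with $z_n \in X_n$, with $N$ acting coordinatewise. It is non-empty because $X_0$ is non-empty and the maps are surjective. It remains to show that the action is continuous.

Each fibre of $Z \to X_0$ has at most two elements, since three distinct sequences are already distinct in some $X_n$. So for each $z \in Z$ there is an $n$ such that $z$ is the only element of $Z$ with $n$th coordinate $z_n$: choose $n$ to separate $z$ from the other element of its fibre, if there is one. For any $w \in Z$, the set
\[ \{t \in N \mid wt = z\} = \{t \in N \mid w_n t = z_n\} \]
is then open, by continuity of the action on $X_n$.
\end{proof}

\subsection{The counterexample}

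\begin{thm}
\label{thm:counter}
Let $M$ be the free monoid on $a$ and $b$. Let $\Ecal$ be the full subcategory of $\PSh(M)$ on those $X$ such that each $x \in X$ satisfies $xa^kb = xa^k$ for all but finitely many $k$. Then $\Ecal$ is a topos with an admissible point, and it is not equivalent to $\Cont(N,\sigma)$ for any monoid $N$ and topology $\sigma$.
\end{thm}
\begin{proof}
The equivalence relations on $M$ containing all but finitely many of the pairs $(a^kb,a^k)$ form a filter. The first claim therefore follows from Lemmas \ref{lem:filter} and \ref{lem:points}. For the second, by Lemma \ref{lem:cone}, it suffices to find a narrow tower in $\Ecal$ over which every cone has empty vertex.

Let $M$ act on $Z := \Nbb \times \{0,1\}$ by
\[ (j,i)a := (j+1,0), \qquad (j,i)b := (j,1). \]
Let $X_n$ be the quotient of $Z$ which identifies $(j,0)$ with $(j,1)$ for every $j \geq n$. The action descends to $X_n$ because the right-hand sides above do not depend on $i$. For $x \in X_n$ and $k \geq n$, the element $xa^k$ has first coordinate at least $n$, so it is fixed by $b$. Thus $X_n$ lies in $\Ecal$. The quotient maps $X_{n+1} \to X_n$ form a narrow tower, with $X_0 \cong \Nbb$.

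Let $(f_n: Y \to X_n)$ be a cone in $\Ecal$, and suppose that there is an element $y \in Y$. All the $f_n(y)$ have the same first coordinate $j$. Given $k \geq 1$, choose $n > j+k$. Then
\[ f_n(ya^k) = (j+k,0) \neq (j+k,1) = f_n(ya^kb) \quad \text{in } X_n. \]
Hence $ya^kb \neq ya^k$ for every $k \geq 1$, contradicting $Y \in \Ecal$.
\end{proof}

\begin{rmk}
The gap in \cite{TTMA} lies in the last paragraph of the proof of Proposition 3.19, which asserts that $\Ecal \simeq \Cont(L,\rho)$ for every closed class. In our notation, let $y$ generate a continuous $L$-set. Continuity provides, for each $\alpha \in L$, an element $x$ such that the $\sfrak_x$-class of $\alpha$ is contained in its $\sfrak_y$-class. It is then inferred that $yL$ is a quotient of $xM$. That inference needs a single $x$ which serves for all $\alpha$, and this is uniform continuity.

In the example above, $Z \cong \varprojlim_n KX_n$ is a continuous $L$-set by the proof of Lemma \ref{lem:cone}, and it is generated by $(0,0)$. Its restriction to $M$ is not in $\Ecal$, so no such $x$ exists.
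\end{rmk}

\section{Conclusion}
\label{sec:conclusion}

Fineness cannot be removed from Theorem \ref{thm:main}, but it is automatic in the settings closest to Galois theory.

\subsection{Groups and finite orbits}

\begin{prop}
\label{prop:automatic}
The canonical point of a closed class $\Ecal \subseteq \PSh(M)$ is fine if $M$ is a group, or if every orbit $xM$ of an object of $\Ecal$ is finite.
\end{prop}
\begin{proof}
Suppose that $M$ is a group, and let $y$ be an element of a continuous $L$-set $Y$. Continuity of its orbit map at $1$ gives $x \in X \in \Ecal$ such that every element of $M$ fixing $x$ also fixes $y$. If $xm = xn$, then $mn^{-1}$ fixes $x$, so $ym = yn$. Thus $\rfrak_x \subseteq \rfrak_y$, and $u^*Y$ lies in $\Ecal$ as in the proof of Proposition \ref{prop:recover}. That proposition and Lemma \ref{lem:fine} show that the point is fine.

If all orbits are finite, then $L$ is a limit of finite discrete spaces by the proof of Lemma \ref{lem:limit}, so it is compact. Given an open right congruence $s$, we may cover $L$ by finitely many sets $C_1,\dots,C_k$, where $C_i$ is a class of some $\sfrak_{x_i}$ and lies within a class of $s$. Then $s$ contains the entourage $\sfrak_{x_1} \cap \dots \cap \sfrak_{x_k}$.
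\end{proof}

It follows that two generators are needed in Theorem \ref{thm:counter}. If $M$ is generated by one element, any infinite orbit is isomorphic to $M$. A closed class of $M$-sets then either has only finite orbits or is the whole of $\PSh(M)$, and in both cases it has a topological presentation.

\subsection{Presentations obtained from sites}

The criteria of \cite[Chapter 6]{Thesis}, applied recently in \cite{Ye}, produce an admissible point from a site and then appeal to (B). By Theorem \ref{thm:main}, an argument of this kind always yields a presentation by uniformly continuous actions. It yields one by continuous actions of $(L,\rho)$, through the comparison functor $K$, exactly when the point is fine. We make no claim about whether the points in those applications are fine. Besides Proposition \ref{prop:automatic}, a sufficient condition for continuous actions of a transformation monoid to be uniformly continuous is given in \cite[Proposition 2.11]{DLL}. It would be useful to have a criterion for fineness stated directly in terms of a site.

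\end{document}
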